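\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{Giant Correlators at Four Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the four-loop integrand of the four-point function of two giant gravitons and two $\mathbf{20'}$ operators in $\mathcal N=4$ Super-Yang-Mills theory at large $N$. The result covers maximal, non-maximal and dual giants. Our one structural assumption is that the $f$-graphs, like the leading Feynman diagrams, can be drawn on a disk. This leaves 28 unknown coefficients. They are fixed uniquely by cusp limits, including a new one in which both sides of the cusp end on a giant. The integrand passes two independent tests as a function of the charge. It reproduces the four-loop integrated correlator predicted by localization, and its leading logarithms in the giant--light channel match the one-loop Hamiltonian of an open string on the giant.
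\end{abstract}

\tableofcontents

\section{Introduction}

Four-point functions of half-BPS operators are a main source of dynamical information about $\mathcal N=4$ Super-Yang-Mills (SYM) theory. Their perturbative expansion contains the anomalous dimensions and OPE coefficients against which integrability and the conformal bootstrap are tested.

For single-trace operators this expansion is known to very high order. A hidden permutation symmetry reduces the integrand to a sum of $f$-graphs \cite{EHKS1,EHKS2}. In the planar limit, the behaviour near a light-like cusp fixes their coefficients through ten loops \cite{HSTZ}. Much less is known for heavy operators. The simplest of these are the giant gravitons, which have dimensions of order $N$ and are dual to D3-branes \cite{MST,BBNS,CJR}.

The correlator of two maximal giants and two $\mathbf{20'}$ operators was computed through two loops in \cite{JKV}. Jiang, Wu and Zhang took up the three-loop problem with an ansatz of planar $f$-graphs \cite{JWZ}. He, Shi, Tang and Wen showed that non-planar $f$-graphs contribute even at large $N$. They completed the three-loop result for the maximal giant and proposed an extension to general charge \cite{HSTW}. Coronado and Komatsu then computed the three-loop integrand directly in twistor space, for any charge and any light half-BPS operators \cite{CK}. Localization gives an integrated version of the correlator to all orders \cite{BGW1,BGW2,BDW}. To our knowledge, the unintegrated correlator has not been obtained beyond three loops.

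In this work we obtain the four-loop integrand for giants and dual giants of any charge. The result is given in \eqref{eq:main}. Two ingredients are new. The first is a criterion that selects the non-planar graphs that occur. It is well known that the leading diagrams have the topology of a disk \cite{JKV,BGW1,CK}, and we impose the same property on the $f$-graphs. The second is a cusp rule for a light operator that is null separated from both giants. The resulting linear problem is small enough to be solved by hand.

Section~\ref{sec:setup} fixes our conventions, and section~\ref{sec:ansatz} constructs the ansatz. In section~\ref{sec:cusp} we derive the new cusp rule and determine the coefficients. Section~\ref{sec:tests} tests the result against localization and the OPE. We conclude in section~\ref{sec:concl}. The appendices contain the lower-loop results, the enumeration of graphs and the data used in the tests.

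\section{Set-up and Lagrangian insertion}
\label{sec:setup}

We work with gauge group $U(N)$, at leading order in $1/N$. Let $Y$ be a null six-vector and $\cO_2=\tr(Y\cdot\phi)^2$. The giant $\cD$ of dimension $\Delta$ is the coefficient of $t^\Delta$ in $\det(1+t\,Y\cdot\phi)$. The dual giant is the same coefficient in $1/\det(1-t\,Y\cdot\phi)$. We keep fixed
\begin{equation}
\beta=\epsilon\,\frac{\Delta}{N},\qquad \epsilon=\begin{cases}-1&\text{giant},\\+1&\text{dual giant}.\end{cases}
\end{equation}
The maximal giant has $\beta=-1$, and the parameter $\alpha$ of \cite{HSTW} is $-\beta$. Our observable is
\begin{equation}
G=\frac{\langle\cD(x_1)\cD(x_2)\cO_2(x_3)\cO_2(x_4)\rangle}{\langle\cD(x_1)\cD(x_2)\rangle\,\langle\cO_2(x_3)\cO_2(x_4)\rangle}.
\end{equation}

\paragraph{Lagrangian insertion} The $\ell$-loop integrand is the Born-level correlator with $\ell$ insertions of the chiral Lagrangian $\cL$. Superconformal symmetry gives \cite{EHKS1,JWZ,HSTW}
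\begin{equation}
\label{eq:G}
G=G^{(0)}+\frac{4\Delta}{N^2}\,\frac{R_{1234}}{d_{12}^2d_{34}^2}\prod_{1\le i<j\le4}x_{ij}^2\;
\sum_{\ell\ge1}\frac{(-g^2)^\ell}{\ell!}\int\prod_{k=5}^{4+\ell}\frac{\rd^4x_k}{\pi^2}\,F^{(\ell)} .
\end{equation}
Here $g^2=g_{\rm YM}^2N/(16\pi^2)$, $d_{ij}=Y_i\cdot Y_j/x_{ij}^2$, and
\begin{equation}
R_{1234}=d_{12}^2d_{34}^2x_{12}^2x_{34}^2+d_{12}d_{23}d_{34}d_{14}\,(x_{13}^2x_{24}^2-x_{12}^2x_{34}^2-x_{14}^2x_{23}^2)+\cdots,
\end{equation}
where the dots are the four other terms obtained by permuting the labels.

The function $F^{(\ell)}$ is rational in the $x_{ij}^2$, has only simple poles, and has conformal weight 4 at every point. It is symmetric in $x_1,x_2$, and also in the $\ell+2$ \emph{light} points $x_3,\dots,x_{4+\ell}$. We will also use that Born-level correlators of the two giants with at least one $\cL$ and at most one $\cO_2$ vanish. They are the loop integrands of protected two- and three-point functions.

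\section{The four-loop integrand}
\label{sec:ansatz}

\subsection{Symmetry constraints}

\paragraph{Conformal weights} We abbreviate
\begin{equation}
s=x_{12}^2,\qquad a_i=x_{1i}^2,\qquad b_i=x_{2i}^2,\qquad (ijk\cdots)=x_{ij}^2\,x_{jk}^2\cdots,
\end{equation}
so that, for example, $(3453)=x_{34}^2x_{45}^2x_{53}^2$. We expand in powers of $s$,
\begin{equation}
\label{eq:expand}
F^{(\ell)}=\frac{1}{\prod_{i\ge3}a_ib_i}\sum_{m=-1}^{\ell-2}\beta^{m+1}s^m\,\Phi_m^{(\ell)} .
\end{equation}
The powers of $\beta$ are extracted for later convenience, and $\Phi^{(\ell)}_m$ is still allowed to depend on $\beta$.

Each monomial in $\Phi_m^{(\ell)}$ has $\ell-2-m$ factors $a_i$ and as many factors $b_i$ in its numerator. We call these factors the \emph{marks} of the vertex $i$. A vertex is joined to $x_1$ by a pole if it has no mark $a$, and to $x_2$ if it has no mark $b$. The poles between light points form the \emph{light graph}. The net degree of a vertex is its number of light poles minus its number of light numerators. Conformal invariance requires a vertex with $k$ marks to have net degree $2+k$.

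\paragraph{The pole in $s$} The sector $m=-1$ is known at every loop order. By \eqref{eq:G}, the residue at $s=0$ comes from diagrams with $\Delta-1$ propagators running from $x_1$ to $x_2$. On the light cone all of them carry the same adjoint Wilson line \cite{AEKMS}. By gauge invariance, their contraction leaves one adjoint leg at each end, joined by that Wilson line, with a weight proportional to $\Delta$. This factor has been taken out in \eqref{eq:G}. The residue is therefore the same as when $\cD$ is replaced by $\cO_2$.

At four loops the $m=-1$ sector thus consists of the terms with a pole in $s$ in the planar single-trace integrand \cite{EHKS2},
\begin{equation}
\label{eq:planar}
\frac{P_1+P_2-P_3}{\prod_{1\le i<j\le8}x_{ij}^2},\qquad
\begin{aligned}
P_1&=(1231)(4564)(16)(25)(34)(78)^3+\cdots,\\
P_2&=(12431)(16)(27)(38)(45)(56)^2(78)^2+\cdots,\\
P_3&=(123456781)(15)(26)(37)(48)+\cdots,
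\end{aligned}
\end{equation}
where the dots are the other distinct images under $S_8$.

\paragraph{Disk planarity} Consider a Feynman diagram in which the direct contractions between the giants have been summed. The remaining legs that enter a given face form a colour trace. A trace of $k$ legs from each giant has an expectation value of order $N^k$ \cite{JKV}, which in 't~Hooft counting is smaller than an empty face by $1/N$. The leading diagrams therefore have all the legs in one face. They can be drawn on a disk, with the legs of the two giants in any order along the boundary. Such a diagram need not be planar, but it becomes planar when $x_1$ and $x_2$ are merged.

We call a monomial \emph{disk-planar} if its graph of poles has the same property. Equivalently, its light graph can be drawn in a disk so that all vertices joined to a giant lie on the boundary. \emph{We assume that the sectors $m\ge0$ are sums of disk-planar monomials.} This replaces the usual assumption that planar diagrams give planar $f$-graphs, and we do not derive it from the diagrams. It holds for the three-loop integrand computed directly in \cite{CK}, as we show in appendix~\ref{app:low}.

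\subsection{Four-loop ansatz}

At four loops the light points are $3,\dots,8$. We define
\begin{gather}
C=(3456783),\qquad K=(38)(48)(58)(68)(376),\qquad M=(78)(37)(47)(57)(38)(58)(68),\nonumber\\
U_1=\frac1{(45)},\qquad U_2=\frac{(36)}{(34)(56)},\qquad U_3=\frac{(35)(46)}{(3456)} .
\end{gather}
Appendix~\ref{app:enum} shows that there are exactly 28 classes of disk-planar monomials with $m\ge0$. They are listed in table~\ref{tab:ansatz}. Let $f_i$ be the sum of all distinct images of the $i$-th monomial under permutations of the light points and under $a\leftrightarrow b$. The ansatz is
\begin{equation}
\label{eq:ansatz}
\Phi_2^{(4)}=\sum_{i=1}^{3}c_if_i,\qquad \Phi_1^{(4)}=\sum_{i=4}^{10}c_if_i,\qquad \Phi_0^{(4)}=\sum_{i=11}^{28}c_if_i ,
\end{equation}
where the $c_i$ are unknown functions of $\beta$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l||c|l}
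\hline
$i$&monomial&$i$&monomial\\
\hline
1&$1/C$&14&$b_3^2a_5a_6/[C(35)(36)]$\\
2&$1/[(3453)(6786)]$&15&$b_3^2a_5a_7/[C(35)(37)]$\\
3&$(36)(58)/[C(35)(68)]$&16&$b_3^2a_6a_8/[(3453)(36783)(68)]$\\
4&$a_3b_5/[C(35)]$&17&$a_5^2b_8^2(36)/[C(35)(58)(68)]$\\
5&$a_3b_6/[C(36)]$&18,\,19,\,20&$a_7a_8b_8^2\,U_{1,2,3}/[K(78)]$\\
6&$a_3b_6/[(3453)(6786)(36)]$&21,\,22,\,23&$a_3b_6a_8b_8\,U_{1,2,3}/[K(36)]$\\
7&$a_5b_8(36)/[C(35)(68)]$&24&$a_4b_5a_8b_8(36)/[K(3456)]$\\
8,\,9,\,10&$a_8b_8\,U_{1,2,3}/K$&25&$a_3b_4a_8b_8/[K(345)]$\\
11&$a_3a_5b_6b_8/[C(35)(68)]$&26&$a_3b_5a_8b_8(46)/[K(3456)]$\\
12&$a_3a_8b_5b_6/[C(35)(68)]$&27&$a_7b_7a_8b_8(35)/[M(45)(36)]$\\
13&$a_3a_6b_5b_8/[C(35)(68)]$&28&$a_7b_7a_8b_8(35)^2(46)/[M(34563)]$\\
\hline
\end{tabular}
\caption{The disk-planar monomials at four loops.}
\label{tab:ansatz}
\end{table}

\section{Cusp limit}
\label{sec:cusp}

Let $j,k$ be light points and let $p,q$ be two other points, which we call the ends. When $x_j$ is null separated from both ends, the correlator has a cusp divergence. It comes from the region $x_k\to x_j$ and relates consecutive loop orders:
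\begin{equation}
\label{eq:cusp}
\lim_{x_k\to x_j}\frac{x_{jk}^2x_{pk}^2x_{qk}^2}{x_{pq}^2}\;x_{pj}^2x_{qj}^2\,F^{(\ell)}
=2\kappa_{pq}\;x_{pj}^2x_{qj}^2\,F^{(\ell-1)}\qquad\text{at }x_{pj}^2=x_{qj}^2=0 .
\end{equation}
If at least one end is light, then $\kappa_{pq}=1$. This is the rule of \cite{HSTZ}, which was extended to giant correlators in \cite{HSTW}. We first derive the remaining case,
\begin{equation}
\label{eq:kappa}
\kappa_{12}=\beta .
\end{equation}

\subsection{The cusp between two giants}

Take $\ell\ge2$, $j=3$ and $k$ a Lagrangian point. Denote the other light insertions by $\mathcal Y=\cO_2(x_4)\cL\cdots\cL$. The simple pole in $x_{3k}^2$ comes from a scalar $\mathcal Q$ of dimension four in the $\mathbf{20'}$, appearing in the Born-level OPE $\cL\times\cO_2$. Write $\varphi=Y_3\cdot\phi$. At this order the colour structure contains at most two structure constants. After using the equations of motion, $\mathcal Q$ is therefore a combination of
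\begin{equation}
N\tr D_\mu\varphi D^\mu\varphi,\qquad \tr[\varphi,\phi^I][\varphi,\phi^I],
\end{equation}
and a term with two fermions and one scalar. The last one has too few fields to produce the singularity $1/(a_3^2b_3^2)$ that is selected by \eqref{eq:cusp}.

For $a_3,b_3\to0$, each scalar at $x_3$ is dominated by a propagator to one of the giants, dressed by a null Wilson line. Let $A$ and $B$ be the colour matrices of legs from $x_1$ and $x_2$, transported to $x_3$, and set $w=\tr AB$. Up to normalization,
\begin{equation}
\label{eq:Q}
\cO_2(x_3)\to\frac{w}{a_3b_3},\qquad
\mathcal Q\to\frac{s}{a_3^2b_3^2}\Big[Nw+\rho\,\tr(ABAB-A^2B^2)\Big],
\end{equation}
with a constant $\rho$. The first term in the bracket arises from the Laplacian acting on $1/(a_3b_3)$, whatever operators sit at the ends. It is the only term that contributes for light ends, so by itself it would give $\kappa=1$.

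The quartic terms simplify because $\cD$ is a Schur polynomial with a single column or row. Exchanging the column indices of two of its legs gives the sign $\epsilon$. Hence
\begin{equation}
\tr ABAB=\epsilon\,w^2,\qquad \tr A^2B^2=w\,\tr A\,\tr B .
\end{equation}
A traced leg turns $\cD_\Delta$ into $[N+\epsilon(\Delta-1)]\,\cD_{\Delta-1}$. The ratio of the two-point functions of $\cD_\Delta$ and $\cD_{\Delta-1}$ is this same factor \cite{CJR}. Thus $\tr A\,\tr B$ can be replaced by $N(1+\beta)$ at large $N$, and the bracket in \eqref{eq:Q} becomes
\begin{equation}
\label{eq:bracket}
Nw+\rho\,\big[\epsilon\,w^2-N(1+\beta)\,w\big].
\end{equation}

Without further insertions we have $w=\Delta$, and \eqref{eq:bracket} equals $N\Delta(1-\rho)$. This must vanish because $\langle\cD\cD\,\cO_2\cL\rangle=0$, so $\rho=1$.

Now insert $\mathcal Y$. By the vanishing noted in section~\ref{sec:setup}, only connected correlators contribute. Large $N$ factorization writes $\langle w^2\mathcal Y\rangle$ as a sum over the ways of distributing the insertions between the two factors $w$. A factor that receives Lagrangians but not $\cO_2(x_4)$ vanishes. Therefore $\langle w^2\mathcal Y\rangle=2\Delta\langle w\mathcal Y\rangle$, and \eqref{eq:bracket} gives
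\begin{equation}
N\langle w\mathcal Y\rangle\,\big[1+2\beta-(1+\beta)\big]=\beta\,N\langle w\mathcal Y\rangle .
\end{equation}
This is $\beta$ times the contribution of the first term alone, which establishes \eqref{eq:kappa}.

\subsection{Fixing the coefficients}

\paragraph{Graphical form} A monomial contributes to the left side of \eqref{eq:cusp} only if $j$ and $k$ are joined to each other and to both ends. We write $[p|jk|q]$ for the following pinch. Merge $j$ and $k$, remove the pole between them and one pole to each end, and divide by $x_{pq}^2$. In the notation \eqref{eq:expand} there are three cases.
\begin{itemize}
\item For two light ends, the merged vertex loses one mark $a$ and one mark $b$.
\item For $p=1$ and $q$ light, the merged vertex loses one mark $b$, and $q$ loses one mark $a$.
\item For $(p,q)=(1,2)$, the marks are unchanged and $m$ drops by one.
\end{itemize}
If a mark to be removed is absent, the image has a double pole. Because of \eqref{eq:kappa}, all explicit powers of $\beta$ cancel from the equations.

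Fix an image together with its cusp. Sum the coefficients $c_i$ over the unordered ways of splitting its central vertex, with weight $\frac12$ for a splitting that is symmetric in $j,k$. The rule says that this sum equals the coefficient of the image in the three-loop integrand.\footnote{In four dimensions the two sides could also differ by a multiple of the Gram determinant of the seven remaining points. Conformal weights fix the multiplier up to a constant. The determinant contains a monomial whose light graph is $K_{2,3}$ with all five vertices joined to a giant, and each type of cusp can be placed in it with $p$ and $q$ not adjacent. This monomial is not disk-planar and occurs on neither side, so the constant vanishes.} The three-loop integrand is given in appendix~\ref{app:low}. Its graphs with $m\ge0$ are the ring, the house, the wheel and the bowtie, with coefficients $1,1,1,-2$.

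As an example, apply $[3|48|5]$ to the monomial of $f_{10}$. The numerator $(46)$ cancels the pole $(68)$, and the image is the ring $1/(3j5673)$. In going back from this ring, the fourth neighbour of the marked vertex can be 6 or 7. The equation is therefore $2c_{10}=1$.

\paragraph{Solution} Table~\ref{tab:eqs} lists 28 equations obtained in this way. For each image, the marks restrict the possible preimages to a few entries of table~\ref{tab:ansatz}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
\hline
pinch&image&equations\\
\hline
$[1|34|5]$&double pole&$c_2=c_3=c_7=c_{17}=0$\\
$[1|45|3]$&double pole&$c_6=c_{16}=0$\\
$[1|67|8]$&double pole&$c_{11}=0$\\
$[1|45|8]$&double pole&$\frac12c_8+c_{10}=\frac12c_{18}+c_{20}=\frac12c_{21}+c_{23}=0$\\
$[1|34|8]$&double pole&$c_9+c_{10}=c_{19}+c_{20}=0$\\
$[1|45|7]$&double pole&$c_{27}+c_{28}=0$\\
$[7|38|4]$ on $f_{20}$, $[4|58|6]$ on $f_{24}$&not disk-planar&$c_{20}+c_{24}=0$\\
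\hline
$[1|45|3]$&ring&$c_4=1$\\
$[3|48|5]$&ring&$2c_{10}=1$\\
$[1|45|3]$&house&$c_{12}=c_{13}=1$\\
$[1|34|5]$&house&$c_{14}=c_{15}=1$\\
$[3|48|5]$&house&$2c_{26}=1$\\
$[1|45|8]$&house&$c_{25}+c_{26}=1$\\
$[1|56|8]$&house&$c_{22}+c_{23}+c_{26}=1$\\
$[3|78|6]$&wheel&$2c_{20}=1$\\
$[1|67|3]$&wheel&$c_{23}=1$\\
$[3|78|5]$&wheel&$c_{28}=1$\\
\hline
$[1|34|2]$&ring&$c_1=1$\\
$[1|45|2]$&house&$c_5=1$\\
\hline
\end{tabular}
\caption{Cusp equations. Each pinch is applied to the monomials whose coefficients appear in its row. Only the last two rows use \eqref{eq:kappa}.}
\label{tab:eqs}
\end{table}

These equations have a unique solution, and it is independent of $\beta$:
\begin{equation}
\label{eq:main}
\boxed{\begin{aligned}
\Phi_2^{(4)}&=f_1,\\
\Phi_1^{(4)}&=f_4+f_5-f_8-\tfrac12f_9+\tfrac12f_{10},\\
\Phi_0^{(4)}&=f_{12}+f_{13}+f_{14}+f_{15}-f_{18}-\tfrac12f_{19}+\tfrac12f_{20}-2f_{21}\\
&\quad-\tfrac12f_{22}+f_{23}-\tfrac12f_{24}+\tfrac12f_{25}+\tfrac12f_{26}-f_{27}+f_{28}.
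\end{aligned}}
\end{equation}
Together with \eqref{eq:expand} and \eqref{eq:planar}, this is the complete four-loop integrand and our main result. The maximal giant is obtained by setting $\beta=-1$.

\paragraph{Consistency} The system is overdetermined. We omit repetitions and drop the vanishing coefficients. The other pinches with a light end then give
\begin{gather}
c_{14}+c_{19}+c_{25}=c_{20}+c_{26}=1,\qquad c_{24}+c_{26}=0,\nonumber\\
2c_{18}=c_{21}=c_{18}+2c_{19}=2c_{19}+c_{27}=c_{21}+2c_{23}+2c_{27}=-2,
\end{gather}
where the second line comes from the five cusps of the bowtie. The other pinches between the two giants give
\begin{equation}
c_4=c_{14}=2c_{10}=2c_{26}=1,\qquad c_8+2c_9=-2,\qquad c_{24}+c_{25}=0 .
\end{equation}
All of these are satisfied by \eqref{eq:main}. The equations within the $m=-1$ sector are among those obeyed by the single-trace integrand.

\subsection{Light-like limit}

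In the limit $x_{12}^2,x_{23}^2,x_{34}^2,x_{41}^2\to0$, only terms with a pole in $s$ contribute. We saw in section~\ref{sec:ansatz} that these are the same as for four $\mathbf{20'}$ operators. The two correlators therefore have the same light-like integrand, which is the square of the four-gluon MHV amplitude \cite{AEKMS,EHKS2}. This was observed through three loops in \cite{JWZ} and conjectured there in general. The argument applies at every loop order and does not use disk planarity.

\section{Integrated correlator and OPE data}
\label{sec:tests}

We now compare \eqref{eq:main} with two predictions that were not used in deriving it.

\subsection{Integrated correlator}

The integrated correlator is the sum of the periods of the $f$-graphs \cite{WZ,HSTW}. The period $\cP$ is the integral over all points modulo the conformal group, normalized so that $\cP[F^{(1)}]=6\zeta_3$. In the large $N$ localization result \cite{BGW1,BGW2}, the $\ell$-loop term is an average of $(x-y)^{2\ell}$. Here $x$ follows the semicircle law, and $y$ follows the giant's contribution to the eigenvalue density, whose moments are $\binom{2j}{j}[(1+\beta)^j-1]$. In our normalization this reads
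\begin{equation}
\cP[F^{(\ell)}]=\ell!\,(2\ell+1)\,\zeta_{2\ell+1}\sum_{j=1}^{\ell}\frac{(2\ell)!}{j!^2\,(\ell-j)!\,(\ell-j+1)!}\,\frac{(1+\beta)^j-1}{\beta}.
\end{equation}
At four loops the prediction is
\begin{equation}
\label{eq:loc}
\cP[F^{(4)}]=15120\,\zeta_9\,\big(56+42\beta+12\beta^2+\beta^3\big).
\end{equation}

A period does not depend on which two vertices are the giants. All the periods we need are therefore among those tabulated by Zhang for the single-trace correlator \cite{Zhang}. We denote them by $p_r$ and list them in appendix~\ref{app:data}, together with the number of terms in each $f_i$. Order by order in $\beta$, our integrand gives
\begin{align}
\beta^0:\quad&1080\,p_1+3240\,p_2-1440\,p_3=15120\cdot56\,\zeta_9,\nonumber\\
\beta^1:\quad&360\,\big(p_3+2p_5-2p_6+5p_8+2p_9-p_{11}+2p_{13}\nonumber\\
&\qquad\quad-p_{19}+p_{20}-p_{21}+\tfrac12p_{23}\big)=15120\cdot42\,\zeta_9,\label{eq:periods}\\
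\beta^2:\quad&180\,\big(4p_8+2p_9-p_{19}+p_{20}-p_{21}\big)=15120\cdot12\,\zeta_9,\nonumber\\
\beta^3:\quad&60\,p_1=15120\,\zeta_9 .\nonumber
\end{align}
This agrees with \eqref{eq:loc}. The individual periods also contain $\zeta_3^3$, $\zeta_3\zeta_5$, $\zeta_3^2$ and $\zeta_7$. All four cancel, separately at order $\beta$ and at order $\beta^2$.

\subsection{OPE in the $t$-channel}

\paragraph{Prediction} Choose the polarizations so that $\cD(x_1)$ is built from $Z$ and $\cO_2(x_3)=\tr X^2$, with the conjugate operators at $x_2$ and $x_4$. Let $v=x_{13}^2x_{24}^2/(x_{12}^2x_{34}^2)\to0$. The leading logarithms of $G$ are those of $\langle\psi|v^{\Gamma/2}|\psi\rangle$, where $\psi=\cD(Z)\tr X^2$ and $\Gamma$ is the one-loop dilatation operator.

The operator $\Gamma$ attaches the string $\tr X^2$ to the giant. Its action on the open strings $|k\rangle=XZ^kX$ was found by Berenstein, Correa and V\'azquez. For $-1\le\beta<0$, their eq.~(4) with one site reads \cite{BCV}
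\begin{equation}
\Gamma=4g^2\,(\hat a^\dagger+\eta)(\hat a+\eta),\qquad \eta^2=1+\beta,
\end{equation}
where $\hat a^\dagger|k\rangle=|k+1\rangle$ and $\hat a\hat a^\dagger=1$. The state $\Gamma\psi$ contains only $|0\rangle$ and $|1\rangle$, since $\Gamma$ moves a single $Z$. It is also orthogonal to the zero mode $\sum_k(-\eta)^k|k\rangle$. Hence $\Gamma\psi\propto(\hat a^\dagger+\eta)|0\rangle$.

We write the leading logarithms in \eqref{eq:G} as $\frac{4\Delta}{N^2}\sum_\ell\nu^{(\ell)}(g^2\ln v)^\ell/\ell!$. The overall constant is fixed by the two-loop value $\nu^{(2)}=2(2+\beta)$. We then obtain the all-loop prediction
\begin{equation}
\label{eq:LL}
\nu^{(\ell)}=2^{\ell-1}\,\langle0|\big[2+\beta+\eta\,(\hat a+\hat a^\dagger)\big]^{\ell-1}|0\rangle .
\end{equation}
In particular,
\begin{equation}
\label{eq:LL34}
\nu^{(3)}=4\,(5+5\beta+\beta^2),\qquad \nu^{(4)}=8\,(14+21\beta+9\beta^2+\beta^3).
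\end{equation}

\paragraph{Leading logarithms of the integrand} The highest power of $\ln v$ comes from regions in which the integration points lie at strongly ordered distances from $x_1$ and $x_3$. The $\ell!$ orderings contribute equally, so we may take the order $x_1,x_3,x_5,\dots,x_{4+\ell}$.

A monomial of $F^{(\ell)}$ contributes if it has a pole in $x_{13}^2$ and each integration point has net degree two with respect to the points before it. Every such monomial gives the same nested integral of $\rd\ln x^2$. Thus $\nu^{(\ell)}$ is the sum of the coefficients of these monomials. The counts at four loops are given in appendix~\ref{app:data}, and they add up to
\begin{equation}
\nu^{(4)}=112+168\beta+72\beta^2+8\beta^3,
\end{equation}
in agreement with \eqref{eq:LL34}.

\subsection{Discussions}

The two tests give a second derivation of the only coefficients that relied on the new rule \eqref{eq:kappa}. Take the three-loop integrand from \cite{CK} and leave $c_1$ and $c_5$ free. Then \eqref{eq:loc} and \eqref{eq:LL34} require
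\begin{equation}
\beta c_1+4c_5=\beta+4,\qquad \beta c_1+3c_5=\beta+3,
\end{equation}
whose solution is again $c_1=c_5=1$.

Formula \eqref{eq:LL} also explains a discrepancy at three loops. Eq.~(21) of \cite{HSTW} agrees with \cite{CK}, and with appendix~\ref{app:low}, only for the maximal giant. In \cite{HSTW} the giant--light OPE was imposed with a single anomalous dimension, which forces $\nu^{(3)}=4(2+\beta)^2$. According to \eqref{eq:LL}, a band of states is exchanged, and its variance adds $4(1+\beta)$ to this value. At $\beta=-1$ the band collapses to the string $XZX$. Its anomalous dimension $4g^2$ is the one found in \cite{JWZ}.

Finally, the coefficient of a graph containing $s^m$ was conjectured in \cite{HSTW} to be a polynomial in $\beta$ of degree at most $m+1$. We find that it is a constant times $\beta^{m+1}$. Apart from an overall factor, the integrand depends on $\beta$ and $s$ only through their product. The ten-dimensional formulas of \cite{CK} have this property through three loops, and our result shows that it persists at four.

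\section{Conclusions and Outlook}
\label{sec:concl}

We have determined the four-loop integrand of two giant gravitons and two $\mathbf{20'}$ operators at large $N$, for any charge. Given disk planarity, \eqref{eq:main} is the unique solution of the cusp rules. Disk planarity itself remains an assumption. It is supported by the direct three-loop computation, by the consistency of the overdetermined equations, and by the two four-loop tests.

We have not evaluated the four-loop conformal integrals beyond their periods and leading logarithms. Their asymptotic expansion would give the four-loop OPE coefficients of two giants and a twist-two operator. These could be compared with the worldsheet $g$-function \cite{JKV} and with the large spin analysis of \cite{HJ}.

The ansatz and the rules can be formulated at any loop order, so five loops is a natural next step. It would also be interesting to lift \eqref{eq:main} to the ten-dimensional form of \cite{CK}, which would give the correlators with higher Kaluza--Klein modes.

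\appendix

\section{Perturbative results up to three loops}
\label{app:low}

We write $\{\cdot\}$ for the sum over distinct images under permutations of the light points and $a\leftrightarrow b$. At one and two loops \cite{JKV,HSTW},
\begin{equation}
\Phi_{-1}^{(1)}=\frac1{(3453)},\qquad
\Phi_{-1}^{(2)}=\Big\{\frac{a_3b_5}{(34563)(35)}\Big\},\qquad
\Phi_0^{(2)}=\Big\{\frac1{(34563)}\Big\}.
\end{equation}
At three loops, with $S=(37)(47)(57)(67)$,
\begin{align}
\Phi_{-1}^{(3)}&=\Big\{\frac{a_3b_5a_7b_7\,(46)}{S\,(34563)}\Big\}+\Big\{\frac{a_4a_5b_7^2}{S\,(3456)}\Big\},\nonumber\\
\Phi_0^{(3)}&=\underbrace{\Big\{\frac{a_3b_5}{(345673)(35)}\Big\}}_{\text{house}}
+\underbrace{\Big\{\frac{a_7b_7\,(35)(46)}{S\,(34563)}\Big\}}_{\text{wheel}}
-2\underbrace{\Big\{\frac{a_7b_7}{S\,(34)(56)}\Big\}}_{\text{bowtie}},\label{eq:three}\\
\Phi_1^{(3)}&=\underbrace{\Big\{\frac1{(345673)}\Big\}}_{\text{ring}}.\nonumber
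\end{align}

Our method reproduces this result. The four named graphs are the only disk-planar ones with five light points and $m\ge0$. The pinches $[1|34|2]$, $[1|45|3]$ and $[3|47|5]$ send the ring, the house and the wheel, respectively, to the monomial of $\Phi_0^{(2)}$. Their coefficients are therefore 1. The double pole produced by $[1|34|7]$ cancels between the wheel and the bowtie only if the latter has coefficient $-2$.

To compare with \cite{CK}, set the polarizations of the light points to zero in their eqs.~(46) and (47). Their brackets become
\begin{equation}
\langle ij\rangle=x_{ij}^2,\qquad [ij]=-x_{ij}^2-\frac{2\,(a_ib_j+a_jb_i)}{\beta s}.
\end{equation}
The terms of order $(\beta s)^0$, $(\beta s)^{-1}$ and $(\beta s)^{-2}$ in their numerator then give $\Phi_1^{(3)}$, $\Phi_0^{(3)}$ and $\Phi_{-1}^{(3)}$, with a common factor 8. This confirms both disk planarity and \eqref{eq:kappa} through three loops.

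\section{Disk-planar graphs}
\label{app:enum}

We enumerate the monomials with six light points and $m\ge0$. Each has at most two marks of each kind. Call a vertex \emph{interior} if it carries marks of both kinds. Every other vertex is joined to a giant and lies on the boundary. All net degrees are at least two, so a light numerator can only join non-adjacent vertices of degree at least three.

\paragraph{No interior vertex} The light graph is outerplanar with minimum degree two. There are fourteen such graphs:
\begin{itemize}
\item the hexagon with zero, one, two or three non-crossing chords ($1+2+3+3$ graphs);
\item two triangles, with or without a bridge (2 graphs);
\item a triangle sharing a vertex with a square, with or without a diagonal (3 graphs).
\end{itemize}
Without numerators, a vertex of degree $2+k$ carries $k$ marks, all of one kind. This gives $f_1$, $f_2$, $f_4$, $f_5$, $f_6$ and $f_{11},\dots,f_{16}$.

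Only four of the graphs have non-adjacent vertices of degree at least three. The graph $C(35)(68)$ gives $f_7$ and $f_3$, with one and two numerators. The graph $C(35)(58)(68)$ gives $f_{17}$. In $C(35)(37)$ and $C(35)(36)(37)$, the numerator $(57)$ would leave vertex 3 with more marks of one kind than are available.

\paragraph{One interior vertex} Call it 8. It has at most five neighbours, so it cannot carry four marks.

If it carries $ab$, it has exactly four neighbours $3,4,5,6$, in cyclic order, and no numerators. Its edges cut the disk into four sectors. Vertex 7 lies in one of them and can only be joined to the two adjacent vertices, say 3 and 6. It is therefore unmarked, and we obtain the denominator $K$.

If it carries $abb$, it is joined to all other vertices. The vertex 7 that carries the remaining mark $a$ must be joined to both of its neighbours on the boundary. This gives the denominator $K(78)$.

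In either case, what remains is a monomial in $3,4,5,6$ with poles only on the sides of the square. If these vertices are unmarked, their remaining net degrees are $(0,1,1,0)$. The general solution is
\begin{equation}
(45)^{-y}\,(36)^{1-y}\,[(34)(56)]^{-z}\,[(35)(46)]^{y+z-1},\qquad y,z\le1\le y+z ,
\end{equation}
whose three cases are $U_1,U_2,U_3$. This gives $f_8,f_9,f_{10}$ and $f_{18},f_{19},f_{20}$. Marks on 3 and 6 divide the same expression by $(36)$ and give $f_{21},f_{22},f_{23}$. A mark on 4 or 5 forces both sides at that vertex to be poles, and the rest is then unique. Up to reflection, the marked pair is $\{4,5\}$, $\{3,4\}$ or $\{3,5\}$, which gives $f_{24},f_{25},f_{26}$.

\paragraph{Two interior vertices} Call them 7 and 8. Each needs at least four neighbours. They have at most two common neighbours, since three would form $K_{3,3}$ with the merged giants. They are therefore adjacent, each has three neighbours on the boundary, and the denominator is $M$. The remaining net degrees are $(0,1,0,1)$, with the general solution
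\begin{equation}
[(45)(36)]^{-y}\,[(34)(56)]^{-z}\,(35)^{y+z}\,(46)^{y+z-1},\qquad y,z\le1\le y+z .
\end{equation}
The cases $(y,z)=(1,0)$ and $(0,1)$ are related by relabelling and give $f_{27}$. The case $(1,1)$ gives $f_{28}$.

\section{Periods and leading logarithms}
\label{app:data}

Table~\ref{tab:data} gives three numbers for each graph in the integrand. These are the number $n$ of its terms, the label $r$ of its topology in \cite{Zhang}, and the number $\nu$ of its terms that contribute to the leading logarithm.\footnote{The topologies are matched to the labels by their symmetry factors and by their coefficients in the Gram relations recorded in \cite{Zhang}. This leaves only the pair $r=8,13$. The period of $f_4$ is an integral of a product of two ladder functions and has pure weight nine, which selects $r=8$.} For $P_1,P_2,P_3$, only the terms with a pole in $s$ are counted.

\begin{table}[ht]
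\centering
\small
\begin{tabular}{c|ccc|c|ccccc}
\hline
&$P_1$&$P_2$&$P_3$&$f_1$&$f_4$&$f_5$&$f_8$&$f_9$&$f_{10}$\\
\hline
$n$&1080&3240&1440&60&720&360&180&360&360\\
$r$&1&2&3&1&8&9&21&19&20\\
$\nu$&36&96&20&8&48&24&4&16&24\\
\hline
\end{tabular}

\medskip
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccccccccccccccc}
\hline
&$f_{12}$&$f_{13}$&$f_{14}$&$f_{15}$&$f_{18}$&$f_{19}$&$f_{20}$&$f_{21}$&$f_{22}$&$f_{23}$&$f_{24}$&$f_{25}$&$f_{26}$&$f_{27}$&$f_{28}$\\
\hline
$n$&360&360&1440&720&360&720&720&360&720&720&720&1440&1440&360&180\\
$r$&3&5&8&9&21&19&20&6&5&13&8&5&8&11&23\\
$\nu$&20&4&80&32&4&16&24&4&16&24&16&16&48&4&4\\
\hline
\end{tabular}
\caption{Data for the two tests of section~\ref{sec:tests}.}
\label{tab:data}
\end{table}

To find $\nu$, one counts the admissible orderings of the light vertices and divides by the number of automorphisms that fix the giants. The image under $a\leftrightarrow b$ is added if it is a different graph. For example, in $f_1$ the vertices must be added so as to form a growing arc. There are $6\cdot2^4$ such orderings and 12 automorphisms, so $\nu=8$.

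The periods of single monomials are \cite{WZ,Zhang}
\begin{align}
p_1&=p_2=252\zeta_9,\qquad p_3=p_9=168\zeta_9,\qquad p_6=p_{21}=120\zeta_3\zeta_5,\nonumber\\
p_5&=8\zeta_3^3+\tfrac{1063}{9}\zeta_9,\qquad p_8=8\zeta_3^3+\tfrac{1567}{9}\zeta_9,\nonumber\\
p_{11}&=-36\zeta_3^2+108\zeta_3\zeta_5+\tfrac{189}{2}\zeta_7,\nonumber\\
p_{13}&=-24\zeta_3^3+120\zeta_3\zeta_5+\tfrac{727}{6}\zeta_9,\\
p_{19}&=16\zeta_3^3+72\zeta_3^2+24\zeta_3\zeta_5-189\zeta_7+\tfrac{2126}{9}\zeta_9,\nonumber\\
p_{20}&=-16\zeta_3^3+72\zeta_3^2+144\zeta_3\zeta_5-189\zeta_7+\tfrac{1906}{9}\zeta_9,\nonumber\\
p_{23}&=48\zeta_3^3-72\zeta_3^2+216\zeta_3\zeta_5+189\zeta_7-\tfrac{388}{3}\zeta_9 .\nonumber
\end{align}

\end{document}
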